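\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dLS}{\delta_{\mathrm{LS}}}
\newcommand{\dT}{\delta_{\mathrm{T}}}

\begin{document}
\title[Stability for the free log-Sobolev and Talagrand inequalities]{Dimension-free stability for the free log-Sobolev and Talagrand inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove stability estimates with universal constants for the free logarithmic Sobolev inequality and the free Talagrand inequality. They hold for the non-microstates free entropy of any number of noncommuting variables, with no convexity or variance assumption. The first deficit controls the cost $\log(1+r^2)$ of transport to a translated semicircular system, and the second controls the cost $r\arctan r$. The growth of both costs and the power of both deficits are optimal. We deduce a bound on the relative free entropy in terms of the log-Sobolev deficit.
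\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
In free probability the semicircular system plays the role of the Gaussian measure, and it satisfies counterparts of the two basic Gaussian entropy inequalities. The free log-Sobolev inequality goes back to Voiculescu \cite{V} and Biane and Speicher \cite{BS}. The free Talagrand inequality was proved by Biane and Voiculescu \cite{BV} for one variable, by Hiai and Ueda \cite{HU} for the microstates entropy $\chi$ of several variables, and by Dabrowski \cite{D2} for the non-microstates entropy $\chi^*$. Translated semicircular systems give equality in both. The stability problem asks whether, and in what sense, a tuple that almost gives equality is close to one of them.

For the Gaussian measure this question has been studied extensively; see \cite{BGRS, CE, DEFFL, ELS, Mi}. Much less is known in the free setting. In one variable both inequalities can be proved by monotone transport \cite{LP}. In several variables, the closest result is due to Fathi and Nelson \cite{FN}. Adapting an argument of \cite{BGRS}, they bounded the log-Sobolev deficit from below by a function of the free Fisher information, for $n$-tuples whose total variance is at most $n$. To our knowledge, no stability estimate was known for general $n$-tuples, for either inequality. Two of the usual tools are missing: a noncommutative law has no density, and random matrix approximation gives access to $\chi$, which can differ from $\chi^*$ (see \cite{J}).

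We solve the stability problem for both inequalities, for all tuples and with constants independent of $n$. The answer for the log-Sobolev inequality is specific to free probability: the same statement for the Gaussian measure is false.

\subsection{Main results}
Let $(M,\tau)$ be a von Neumann algebra with a faithful normal tracial state; we allow ourselves to enlarge it. A \textit{tuple} is an $n$-tuple $a=(a_1,\dots,a_n)$ of self-adjoint elements, bounded unless stated otherwise. We write
$$|a|:=\Big(\sum_i a_i^2\Big)^{1/2},\qquad \|a\|_2^2:=\tau(|a|^2).$$
A \textit{semicircular system} is a tuple of free semicircular elements with mean zero and variance one. The Wasserstein distance $W_p(X,Y)$ is the infimum of $(\tau|X'-Y'|^p)^{1/p}$ over tuples $X'$, $Y'$ in a common tracial algebra having the laws of $X$ and $Y$.

Let $\cP=\mathbb{C}\langle x_1,\dots,x_n\rangle$. The free difference quotient is given on monomials by $\partial_iP=\sum_{P=p\,x_i\,p'}p\otimes p'$. The \textit{conjugate system} of a tuple $X$, if it exists, is the self-adjoint $\xi\in L^2(W^*(X))^n$ such that
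$$\tau\big(\xi_iP(X)\big)=(\tau\otimes\tau)\big(\partial_iP(X)\big)\qquad\text{for all }P\in\cP.$$
The free Fisher information is $\Phi^*(X):=\|\xi\|_2^2$, and is $+\infty$ if $\xi$ does not exist. With $S$ a semicircular system free from $X$, the free entropy is
$$\chi^*(X):=\frac12\int_0^\infty\Big(\frac{n}{1+s}-\Phi^*(X+\sqrt s\,S)\Big)ds+\frac n2\log(2\pi e).$$
The \textit{relative Fisher information} and \textit{relative entropy} are
$$I(X):=\|X-\xi\|_2^2,\qquad H(X):=\frac12\|X\|_2^2+\frac n2\log (2\pi)-\chi^*(X).$$
The free log-Sobolev and Talagrand inequalities say that the \textit{deficits}
$$\dLS(X):=\frac12I(X)-H(X),\qquad \dT(X):=2H(X)-W_2(X,S)^2$$
are nonnegative. Our first result is the following.

\begin{thm}\label{LS}
Let $X$ be a tuple with $\Phi^*(X)<\infty$. There are a semicircular system $S$ and a vector $m\in\R^n$ such that
\begin{equation}\label{LS1}
\tau\log\big(1+|X-S-m|^2\big)\le 288\,\dLS(X).
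\end{equation}
With the same $m$, the conjugate system of $X$ satisfies
\begin{equation}\label{LS2}
\tau\log\big(1+|X-\xi-m|^2\big)\le 338\,\dLS(X).
\end{equation}
\end{thm}

The logarithm cannot be replaced by a function of faster growth, and $m$ cannot in general be taken to be $\tau(X)$ (see \S\ref{sharp}). For comparison, the average of two standard Gaussian measures centered at $\pm L$ has classical deficit at most $\log 2$ for every $L$. Thus the classical deficit controls no unbounded cost of transport to a translated Gaussian.

The Talagrand deficit controls a larger cost, which is quadratic near zero and linear at infinity.

\begin{thm}\label{T}
Let $X$ be a tuple with $\chi^*(X)>-\infty$. There are a semicircular system $S$ and a vector $m\in\R^n$ such that $D:=|X-S-m|$ satisfies
$$\tau(D\arctan D)\le 200\,\dT(X).$$
\end{thm}

This growth is again optimal. Since the cost is now convex, we may center at the mean. This gives the free counterpart of a Gaussian estimate of Cordero-Erausquin \cite{CE}.

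\begin{cor}\label{W1}
If $\chi^*(X)>-\infty$ and $d:=W_1(X-\tau(X),S)$, where $S$ is a semicircular system, then
$$\min\{d^2,d\}\le 1100\,\dT(X).$$
\end{cor}

\noindent Since $\chi\le\chi^*$ by \cite{BCG}, Theorem \ref{T} and Corollary \ref{W1} remain true if $\chi^*$ is replaced by $\chi$ in the deficit.

We express the deficits through the free F\"ollmer process, as was done for the Gaussian measure in \cite{Le, ELS, Mi}. We then bound the Hilbert--Schmidt norm of a Jacobian by the deficit and apply a Poincar\'e inequality, a scheme used in \cite{IM}. The main new ingredient is Proposition \ref{key}. It is a nonlinear Poincar\'e inequality for $X-\xi$, with a universal constant and no spectral gap or convexity hypothesis.

Section \ref{S2} contains the background material, including the F\"ollmer process. The results above and their sharpness are proved in \S\ref{S3}. In \S\ref{S4} we bound the relative entropy by the deficit (Corollary \ref{ent}).

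\section{Preliminaries}\label{S2}

We write $E[\,\cdot\,|N]$ for the trace-preserving conditional expectation onto a von Neumann subalgebra $N$, and $E[\,\cdot\,|Z]$ when $N=W^*(Z)$. The following facts are standard; see \cite[\S 3]{V} and \cite{NS}.

\begin{enumerate}
\item[(F1)] If $\xi$ is the conjugate system of $X$, then $\xi/c$ is that of $cX$ for $c>0$. If $Y$ is free from $X$, then $E[\xi|X+Y]$ is that of $X+Y$.
\item[(F2)] Let $S$ be a semicircular system free from $N$. Then $\tau(S_iF(S))=(\tau\otimes\tau)(\partial_iF(S))$ for all polynomials $F$ with coefficients in $N$. In particular, $S$ is its own conjugate system. The maps $c\otimes d\mapsto cS_id$ are isometries on $L^2(N)\otimes L^2(N)$, and their ranges are orthogonal to each other and to $L^2(N)$.
\item[(F3)] If $N_0\subset N$ and $C$ is free from $N$, then $E[x|N_0\vee C]=E[x|N_0]$ for $x\in L^2(N)$.
\end{enumerate}
We also use the triangle inequality for $W_2$ \cite{BV}.

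Fix a tuple $X$ with $\chi^*(X)>-\infty$. Let $(\beta_t)_{0\le t\le1}$ be a free Brownian bridge, free from $X$. This is a centered semicircular family with $\tau(\beta_{s,i}\beta_{t,j})=\delta_{ij}s(1-t)$ for $s\le t$; orthogonal subfamilies of its real linear span are free. Put
$$Y_t:=tX+\beta_t,\qquad Z_t:=Y_t/\sqrt t,\qquad \cF_t:=W^*(Y_s:s\le t),$$
and, for $t<1$,
$$U_t:=X-\frac{\beta_t}{1-t},\qquad v_t:=E[U_t|\cF_t],\qquad e(t):=\|v_t\|_2^2 .$$
For $0<t<1$ we have $Z_t=\sqrt t\,X+\sqrt{1-t}\,S_t$, where $S_t:=\beta_t/\sqrt{t(1-t)}$ is a semicircular system free from $X$. Finally, let $d\nu:=dt/(2\sqrt t)$, a probability measure on $(0,1)$.

Up to a change of time, parts (i) and (ii) of the next theorem come from Voiculescu \cite{V}, and parts (iii) and (iv) are due to Dabrowski \cite{D3, D2}. We include a proof, since the case we need is short.

\begin{thm}\label{F}
\begin{enumerate}
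\item[(i)] $(v_t)$ is an $(\cF_t)$-martingale. For $0<t<1$, the conjugate system of $Z_t$ is the bounded tuple $Z_t-\sqrt t\,v_t$. If $X$ has a conjugate system $\xi$, then $v_t=E[X-\xi|Z_t]=E[X-\xi|\cF_t]$.
\item[(ii)] $2H(X)=\int_0^1e(t)\,dt$.
\item[(iii)] Let $B_t:=Y_t-\int_0^tv_s\,ds$. For $0\le a<b\le 1$, the tuple $(B_b-B_a)/\sqrt{b-a}$ is a semicircular system free from $\cF_a$.
\item[(iv)] $W_2(X,S)\le\int_0^1\sqrt{e}\,d\nu$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For $t<u<1$ let $G_{t,u}:=\beta_u-\frac{1-u}{1-t}\beta_t$. Its coordinates have variance $(u-t)\frac{1-u}{1-t}$ and are orthogonal to $(\beta_s)_{s\le t}$. So $G_{t,u}$ is free from $W^*(X)\vee\cF_t$. Moreover,
\begin{equation}\label{incr}
Y_u-Y_t=(u-t)U_t+G_{t,u},\qquad U_u-U_t=-\frac{G_{t,u}}{1-u}.
\end{equation}
The second identity gives the martingale property.

The algebra $\cF_t$ is generated by $Y_t$ and the family $(\beta_s-\frac st\beta_t)_{s\le t}$, and this family is free from $(X,\beta_t)$. By (F3), $E[\,\cdot\,|\cF_t]=E[\,\cdot\,|Z_t]$ on $L^2(W^*(X,\beta_t))$. By (F1), the conjugate system of $Z_t$ is $\zeta_t=E[S_t|Z_t]/\sqrt{1-t}$. Therefore
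$$Z_t-\zeta_t=\sqrt t\,E[X|Z_t]-t\zeta_t=\sqrt t\,v_t.$$
If $\xi$ exists, (F1) also gives $\zeta_t=E[\xi|Z_t]/\sqrt t$, and the last claim follows.

(ii) For a tuple $Z$ with conjugate system $\zeta$ we have $\tau(\zeta_iZ_i)=1$, so $I(Z)=\|Z\|_2^2-2n+\Phi^*(Z)$. Hence
$$t\,e(t)=I(Z_t)=\Phi^*(Z_t)-n+t(\|X\|_2^2-n).$$
The substitution $s=(1-t)/t$ in the definition of $\chi^*$ gives
$$n\log(2\pi e)-2\chi^*(X)=\int_0^1\big(\Phi^*(Z_t)-n\big)\frac{dt}{t},$$
and (ii) follows.

(iii) The function $e$ is nondecreasing, and $\|v_t-v_s\|_2^2=|e(t)-e(s)|$. So $v_t$ is $L^2$-continuous outside a countable set. Also $\|v_{t,i}\|\le\|X_i\|+2(1-t)^{-1/2}$. Thus $B_t\in\cF_t^{\,n}$ is well defined and norm continuous on $[0,1]$.

By \eqref{incr}, $B_{t+h}-B_t=G_{t,t+h}+r$, where $r=hU_t-\int_t^{t+h}v_s\,ds$. Both terms have zero conditional expectation on $\cF_t$. Their operator norms are $O(\sqrt h)$ and $O(h)$, locally uniformly in $t<1$. For a monomial $F$ with coefficients in $\cF_a$ and $t\ge a$, put $f_F(t):=\tau F(B_t-B_a)$. Expanding and using (F2), we get
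$$f_F(t+h)-f_F(t)=h\sum_i\ \sum_{F=F_1x_iF_2x_iF_3}f_{F_1F_3}(t)f_{F_2}(t)+O(h^{3/2}).$$
By induction on the degree, the resulting differential equations determine all the $f_F$ from their values at $t=a$. A free Brownian motion started at time $a$ and free from $\cF_a$ gives the same equations and the same initial values. This proves (iii) for $b<1$, and the case $b=1$ follows by continuity.

(iv) By (iii), $(Y_a+B_b-B_a)/\sqrt b$ has the law of $Z_{a^2/b}$ for $0<a<b\le1$. It differs from $Z_b$ by $b^{-1/2}\int_a^bv_s\,ds$, so
$$W_2(Z_b,Z_{a^2/b})\le b^{-1/2}\int_a^b\sqrt{e(s)}\,ds.$$
Take $b=\theta^{2k}$ and $a=\theta^{2k+1}$, where $0<\theta<1$. For $k\ge1$ the right side is at most
$$(\theta^k-\theta^{k+1})\sqrt{e(\theta^{2k})}\le\int_{\theta^k}^{\theta^{k-1}}\sqrt{e(r^2)}\,dr.$$
Since $Z_1=X$ and $W_2(Z_t,S)\to0$ as $t\to 0$, summing over $k\ge0$ yields
$$W_2(X,S)\le\int_\theta^1\sqrt{e(s)}\,ds+\int_0^1\sqrt{e(r^2)}\,dr.$$
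Now let $\theta\to1$.
\end{proof}

\begin{rem}\label{deficits}
Let $de$ be the Stieltjes measure of $e$ on $(0,1)$. By (ii), (iv) and Jensen's inequality,
\begin{equation}\label{defT}
\dT(X)\ge\int_0^1e\,dt-\int_0^1e\,d\nu=\int_0^1\sqrt s\,(1-\sqrt s)\,de(s).
\end{equation}
If $\Phi^*(X)<\infty$ and $v:=X-\xi$, then (i) and (ii) give
\begin{equation}\label{defLS}
2\dLS(X)=\int_0^1\big(I(X)-e(t)\big)dt=\int_0^1\|v-v_t\|_2^2\,dt.
\end{equation}
\end{rem}

For $t>0$ and a tuple $y$ in $L^2$ of a tracial algebra, define
$$q_t(y):=\left(\tau\,\frac{|y|^2}{1+t|y|^2}\right)^{1/2}.$$
Then $q_1(\sqrt t\,y)=\sqrt t\,q_t(y)$, and both of our costs are averages of $q_t^2$:
\begin{equation}\label{costs}
\tau\log(1+|y|^2)=\int_0^1q_t(y)^2dt,\qquad \tau\big(|y|\arctan|y|\big)=\int_0^1q_t(y)^2d\nu(t).
\end{equation}
We need the following form of a well-known Lipschitz estimate. For $n$-tuples that are not self-adjoint we still write $\|a\|_2^2=\sum_j\|a_j\|_2^2$.

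\begin{lem}\label{lip}
For tuples $y,y'$ in $L^2$,
$$\big\|y(1+|y|^2)^{-1}-y'(1+|y'|^2)^{-1}\big\|_2\le\|y-y'\|_2,\qquad |q_t(y)-q_t(y')|\le\|y-y'\|_2.$$
\end{lem}

\begin{proof}
If $a,b\in L^2$ are self-adjoint and $f$ is $1$-Lipschitz, then $\|f(a)-f(b)\|_2\le\|a-b\|_2$. Indeed, $\|f(a)-f(b)\|_2^2=\int|f(r)-f(s)|^2d\pi(r,s)$, where $\pi$ is the positive measure with $\pi(J\times J')=\tau(1_J(a)1_{J'}(b))$.

View $y$ as a column, and apply this to the $(n+1)\times(n+1)$ matrices
$\hat y=\left(\begin{smallmatrix}0&y^*\\y&0\end{smallmatrix}\right)$ and $\hat y'$. If $f(r)=rg(r^2)$, the only nonzero blocks of $f(\hat y)$ are $yg(|y|^2)$ and its adjoint. So $y\mapsto yg(|y|^2)$ is $1$-Lipschitz in $L^2$. The choices $f(r)=r/(1+r^2)$ and $f(r)=r/\sqrt{1+tr^2}$ give the two claims.
\end{proof}

\section{Proofs}\label{S3}

We work in $M\bar\otimes M^{\op}$, with product $(a\otimes b)(c\otimes d)=ac\otimes db$ and trace $\tau_2:=\tau\otimes\tau$. Put $\Delta a:=a\otimes1-1\otimes a$, applied coordinatewise to tuples. Since $\|\Delta a\|_2^2=2\|a-\tau(a)\|_2^2$, Lemma \ref{lip} gives
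\begin{equation}\label{lipD}
|q_t(\Delta a)-q_t(\Delta a')|\le\sqrt2\,\|a-a'\|_2 .
\end{equation}
Telescoping on monomials gives Voiculescu's identity
\begin{equation}\label{tele}
\Delta P=\sum_i\partial_iP\cdot\Delta x_i\qquad\text{in }\cP\otimes\cP^{\op}.
\end{equation}
For $P\in\cP^n$ we write $\|\partial P(Z)\|_2^2:=\sum_{i,j}\|\partial_iP_j(Z)\|_2^2$.

\subsection{A nonlinear Poincar\'e inequality}
In this subsection $Z$ is a tuple with a bounded conjugate system $\zeta$, and
$$w:=Z-\zeta,\qquad N:=W^*(Z).$$
Polynomials are evaluated at $Z$ unless indicated otherwise.

Bounding $\Delta Z$ by its norm in \eqref{tele} gives a Poincar\'e inequality whose constant grows with $n$, even for a semicircular system. Instead we write $\Delta Z=\Delta\zeta+\Delta w$ and integrate by parts in the first term. The second derivatives then cancel, as in Dabrowski's computations in \cite{D1}.

Let $G$ be a semicircular element of mean zero and variance one, free from $N$. Let $Z^{i,\epsilon}$ be $Z$ with $Z_i$ replaced by $Z_i+\epsilon G$. For $\Psi=c\otimes d\in\cP\otimes\cP^{\op}$ put
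$$L_i\Psi:=\frac{d}{d\epsilon}\Big|_{\epsilon=0}c(Z^{i,\epsilon})\otimes d(Z),\qquad R_i\Psi:=\frac{d}{d\epsilon}\Big|_{\epsilon=0}c(Z)\otimes d(Z^{i,\epsilon}),$$
and extend linearly.

\begin{lem}\label{ibp}
For all $P\in\cP$ and $\Psi\in\cP\otimes\cP^{\op}$,
$$\Big|\sum_i\tau_2\big(\Psi\cdot\partial_iP\cdot\Delta\zeta_i\big)\Big|\le\sum_i\big(\|L_i\Psi\|_2+\|R_i\Psi\|_2\big)\|\partial_iP\|_2 .$$
\end{lem}

\begin{proof}
First let $P$ be a monomial and $\Psi=c\otimes d$. Fix $i$, and write $\partial_ic=\sum c'\otimes c''$ and $\partial_id=\sum d'\otimes d''$. Then
$$\tau_2(\Psi\cdot\partial_iP\cdot\Delta\zeta_i)=\sum_{P=px_ip'}\Big(\tau(\zeta_i\,cp)\,\tau(p'd)-\tau(cp)\,\tau(\zeta_i\,p'd)\Big).$$
Apply the definition of $\zeta_i$ and the Leibniz rule. The terms in which $\partial_i$ falls on $p$, and those in which it falls on $p'$, both add up to
$$\sum_{P=p_1x_ip_2x_ip_3}\tau(cp_1)\,\tau(p_2)\,\tau(p_3d).$$
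They have opposite signs and cancel. What remains is
$$\tau_2(\Psi\cdot\partial_iP\cdot\Delta\zeta_i)=\tau_2\big((\ell_i\Psi-r_i\Psi)\cdot\partial_iP\big),$$
where $\ell_i(c\otimes d):=\sum\tau(c')c''\otimes d$ and $r_i(c\otimes d):=\sum c\otimes d'\tau(d'')$. This identity extends bilinearly to all $P$ and $\Psi$.

We have $L_i(c\otimes d)=\sum c'Gc''\otimes d$. So by (F2), $\|L_i\Psi\|_2$ is the norm of $(\partial_i\otimes\mathrm{id})\Psi$ in $L^2(N)^{\otimes3}$. Applying $\tau$ to the first factor is a contraction, hence $\|\ell_i\Psi\|_2\le\|L_i\Psi\|_2$. In the same way $\|r_i\Psi\|_2\le\|R_i\Psi\|_2$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{prop}\label{key}
For every $n$-tuple $P$ of self-adjoint polynomials,
$$q_1(\Delta w)\le2\|\partial P(Z)\|_2+2\|w-P(Z)\|_2 .$$
\end{prop}

\begin{proof}
Put $b:=P(Z)$, $\gamma:=\|\partial P(Z)\|_2$, and
$$y:=\Delta b,\qquad K:=|y|^2,\qquad\Psi_j:=(1+K)^{-1}y_j,\qquad\alpha:=q_1(y).$$
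By \eqref{tele} and the decomposition $Z=\zeta+b+(w-b)$,
\begin{equation}\label{three}
\alpha^2=\sum_j\tau_2(\Psi_jy_j)=\sum_{i,j}\tau_2\Big(\Psi_j\cdot\partial_iP_j\cdot\big(\Delta\zeta_i+y_i+\Delta(w_i-b_i)\big)\Big).
\end{equation}

We start with the term containing $\Delta\zeta$. For $\kappa\ge\|K\|$,
$$\Psi_j=\sum_{l\ge0}(1+\kappa)^{-l-1}(\kappa-K)^ly_j .$$
The partial sums are polynomial tensors. If $Z$ is replaced by $Z^{i,\epsilon}$ in either tensor factor, the series and its $\epsilon$-derivative converge in norm, uniformly for small $\epsilon$. Hence Lemma \ref{ibp} applies to $\Psi_j$. Under either replacement $y$ stays self-adjoint, and by (F2) its derivative at $\epsilon=0$ has squared $L^2$ norm $\sum_k\|\partial_iP_k\|_2^2$. Since $\Psi_j^*=y_j(1+|y|^2)^{-1}$, Lemma \ref{lip} gives
$$\sum_j\|L_i\Psi_j\|_2^2\le\sum_k\|\partial_iP_k\|_2^2,\qquad\sum_j\|R_i\Psi_j\|_2^2\le\sum_k\|\partial_iP_k\|_2^2 .$$
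So the term containing $\Delta\zeta$ has modulus at most $2\gamma^2$.

For the other two terms, note that $\sum_j\Psi_j\Psi_j^*=K(1+K)^{-2}$. Hence, for any tuple $z$ in $N\bar\otimes N^{\op}$,
$$\Big|\sum_{i,j}\tau_2(\Psi_j\cdot\partial_iP_j\cdot z_i)\Big|^2\le\gamma^2\sum_{i,j}\|z_i\Psi_j\|_2^2=\gamma^2\,\tau_2\big(|z|^2K(1+K)^{-2}\big).$$
For $z=y$ the last trace is at most $\alpha^2$. For $z=\Delta(w-b)$ it is at most $\frac14\|z\|_2^2\le\frac12\|w-b\|_2^2$. Thus \eqref{three} yields
$$(\alpha-2\gamma)(\alpha+\gamma)=\alpha^2-\gamma\alpha-2\gamma^2\le\frac{\gamma}{\sqrt2}\|w-b\|_2 .$$
If $\alpha>2\gamma$, then $\gamma>0$ and $\alpha+\gamma>3\gamma$. So in every case $\alpha\le2\gamma+\frac{1}{3\sqrt2}\|w-b\|_2$. We conclude by \eqref{lipD}, since $\sqrt2+\frac1{3\sqrt2}<2$.
\end{proof}

The next lemma supplies a good polynomial $P$. It spares us any assumption on the smoothness of $\zeta$.

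\begin{lem}\label{smooth}
Let $S$ be a semicircular system free from $Z$. Then
$$q_1(\Delta w)^2\le8\,\big\|w-E[w|Z+S]\big\|_2^2 .$$
\end{lem}

\begin{proof}
Let $Q=x_{i_1}\cdots x_{i_k}$. By the free Wick formula, $E[Q(Z+S)|N]$ is a sum over the noncrossing partial pairings $\pi$ of $\{1,\dots,k\}$ that pair only positions with equal indices. Call an unpaired position \textit{outer} if it lies under no pair. The term of $\pi$ is a scalar $c_\pi$ times the ordered product of the $Z_{i_l}$ over the outer positions $l$. Here $c_\pi$ is the product, over the pairs of $\pi$, of the trace of the ordered product of the $Z_{i_l}$ at the unpaired positions directly under that pair.

Replace $Z_{i_l}$ by $x_{i_l}$ at the outer positions, and extend linearly. This defines a $*$-preserving map $Q\mapsto\tilde Q$ on $\cP$ with $\tilde Q(Z)=E[Q(Z+S)|N]$. A partial pairing with a marked outer position is the same as two independent partial pairings, one on each side of that position. Therefore
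$$\partial_i\tilde Q(Z)=\big(E[\,\cdot\,|N]\otimes E[\,\cdot\,|N]\big)\big(\partial_iQ(Z+S)\big).$$
By (F2), it follows that $\langle Q(Z+S),cS_id\rangle=\langle\partial_i\tilde Q(Z),c\otimes d\rangle$ for all $c,d\in N$. The orthogonality in (F2) and Bessel's inequality give
$$\sum_i\|\partial_i\tilde Q(Z)\|_2^2\le\|Q(Z+S)-\tilde Q(Z)\|_2^2 .$$

Now let $Q$ be an $n$-tuple of self-adjoint polynomials and let $P:=\tilde Q$. Since $w\in N^n$, Pythagoras' theorem gives
$$\|\partial P(Z)\|_2^2+\|w-P(Z)\|_2^2\le\|w-Q(Z+S)\|_2^2 .$$
By Proposition \ref{key}, $q_1(\Delta w)^2\le8\|w-Q(Z+S)\|_2^2$. Finally, let $Q(Z+S)$ tend to $E[w|Z+S]$ in $L^2$.
\end{proof}

\subsection{Choosing the translation}
We have to pass from $\Delta a$ to $a-m$ for a scalar vector $m$. If the coordinates of $a$ commute, Fubini's theorem does this for any fixed cost. In general we take $m$ to be the mean of the most concentrated half of $a$.

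\begin{lem}\label{center}
For every tuple $a$ there is $m\in\R^n$ such that
$$q_t(a-m)^2\le8\,q_t(\Delta a)^2\qquad\text{for all }t>0.$$
\end{lem}

\begin{proof}
Consider the states $\omega=\tau(\rho\,\cdot)$ with $\rho\in M$, $0\le\rho\le2$ and $\tau(\rho)=1$. By weak-$*$ compactness, one of them minimizes the variance $\omega(|a|^2)-|\omega(a)|^2$. Fix it, and put $m:=\omega(a)$. It remains a minimizer when $a$ is replaced by $\sqrt t(a-m)$, so we may assume that $t=1$ and $m=0$. Put
$$V:=\omega(|a|^2),\qquad y:=\Delta a,\qquad\eta:=q_1(y)^2 .$$
Since $q_1\le1$, we may assume that $\eta\le1/8$.

Let $\Theta:=\mathrm{id}\otimes\omega:M\bar\otimes M^{\op}\to M$. For self-adjoint $x\in M$ and any $T$,
\begin{equation}\label{slice}
\big\|\Theta\big((1\otimes x)T\big)\big\|_2^2\le2\,\omega(x^2)\,\|T\|_2^2 .
\end{equation}
Indeed, $\tau\big(c^*\Theta((1\otimes x)T)\big)=(\tau\otimes\omega)\big((c\otimes x)^*T\big)$ for $c\in M$, and \eqref{slice} follows from the Cauchy--Schwarz inequality and $\tau\otimes\omega\le2\tau_2$.

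Let $R:=(1+|y|^2)^{-1}$ and $h:=\Theta(R)$. Then $0\le h\le1$ and
$$\|yR\|_2^2+\|1-R\|_2^2=\tau_2(1-R)=\eta .$$
In particular $\tau(h)\ge1-2\eta\ge3/4$, and $\|1-h\|_2^2\le2\eta$ by \eqref{slice}. Since $\omega(a_j)=0$,
$$a_jh=\Theta(y_jR)+\Theta\big((1\otimes a_j)(R-1)\big).$$
Using \eqref{slice} again,
$$\|ah\|_2^2\le2\big(\|yR\|_2+\sqrt V\,\|1-R\|_2\big)^2\le2\eta(1+V).$$
As $\tau(h^2)\ge9/16$, the density $h^2/\tau(h^2)$ is admissible in the minimization. Hence $V\le2\|ah\|_2^2\le(1+V)/2$. Thus $V\le1$ and $\|ah\|_2^2\le4\eta$. Finally,
$$\|ah\|_2^2+\|1-h\|_2^2-q_1(a)^2=\big\|(1+|a|^2)^{1/2}h-(1+|a|^2)^{-1/2}\big\|_2^2\ge0,$$
so $q_1(a)^2\le6\eta$.
\end{proof}

\subsection{The log-Sobolev inequality}
We return to the notation of \S\ref{S2}, with $\chi^*(X)>-\infty$. In both theorems the semicircular system is $S:=B_1$, given by Theorem \ref{F}(iii). We put
$$A:=X-S=\int_0^1v_t\,dt,$$
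and we let $m$ be the vector given by Lemma \ref{center} for $A$.

\begin{lem}\label{scale}
For $0<t<1$,
$$q_t(\Delta A)\le\sqrt{8\big(e(t)-e(t/2)\big)}+\sqrt2\,\|A-v_t\|_2 .$$
\end{lem}

\begin{proof}
Take $Z=Z_t$, so that $w=\sqrt t\,v_t$. If $S'$ is a semicircular system free from $Z$, then $Z':=(Z+S')/\sqrt2$ has the law of $Z_{t/2}$. Theorem \ref{F}(i), applied to $Z$ in place of $X$ at time $1/2$, gives $I(Z')=\frac12\|E[w|Z']\|_2^2$. Since $I(Z')=\frac t2e(t/2)$, we obtain
$$\|w-E[w|Z']\|_2^2=t\big(e(t)-e(t/2)\big).$$
Also $q_1(\Delta w)^2=t\,q_t(\Delta v_t)^2$. So Lemma \ref{smooth} gives $q_t(\Delta v_t)^2\le8(e(t)-e(t/2))$, and it remains to use \eqref{lipD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LS}]
Write $\delta=\dLS(X)$, $v=X-\xi$ and $g(t):=I(X)-e(t)\ge0$. By \eqref{defLS},
$$\int_0^1\big(e(t)-e(t/2)\big)dt=2\int_0^{1/2}g\,dt-\int_0^1g\,dt\le2\delta .$$
Since $A$ is the time average of $v_t$, \eqref{defLS} also gives
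\begin{equation}\label{mean}
\int_0^1\|A-v_t\|_2^2\,dt+\|v-A\|_2^2=2\delta .
\end{equation}
By \eqref{costs}, Lemma \ref{scale} and the triangle inequality in $L^2(dt)$,
\begin{equation}\label{double}
\tau_2\log\big(1+|\Delta A|^2\big)=\int_0^1q_t(\Delta A)^2dt\le\big(4\sqrt\delta+2\sqrt\delta\big)^2=36\,\delta .
\end{equation}
Lemma \ref{center} and \eqref{costs} now give \eqref{LS1}.

By Lemma \ref{lip} and \eqref{mean}, $q_t(v-m)\le q_t(A-m)+\sqrt{2\delta}$. Since $(\sqrt{288}+\sqrt2)^2=338$, this gives \eqref{LS2}.
\end{proof}

\subsection{The Talagrand inequality}

\begin{proof}[Proof of Theorem \ref{T}]
Write $\delta=\dT(X)$. We now integrate the bound of Lemma \ref{scale} against $\nu$. For $0<s<1$,
$$\sqrt{\min\{2s,1\}}-\sqrt s\le\sqrt2\,\sqrt s\,(1-\sqrt s),$$
as one checks separately for $s\le1/2$ and $s\ge1/2$. By Fubini's theorem and \eqref{defT},
$$\int_0^1\big(e(t)-e(t/2)\big)d\nu(t)=\int_0^1\Big(\sqrt{\min\{2s,1\}}-\sqrt s\Big)de(s)\le\sqrt2\,\delta .$$

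The martingale property gives $\langle v_s,v_u\rangle=e(\min\{s,u\})$. Hence, at every continuity point $t$ of $e$,
$$\|A-v_t\|_2^2=\int_0^ts^2\,de(s)+\int_t^1(1-s)^2\,de(s).$$
Therefore
\begin{align*}
\int_0^1\|A-v_t\|_2^2\,d\nu(t)&=\int_0^1\Big(s^2(1-\sqrt s)+(1-s)^2\sqrt s\Big)de(s)\\
&=\int_0^1\sqrt s\,(1-\sqrt s)(1+\sqrt s-s)\,de(s)\le\frac54\,\delta .
\end{align*}
By Lemma \ref{scale} and the triangle inequality in $L^2(\nu)$,
$$\int_0^1q_t(\Delta A)^2d\nu(t)\le\Big(\sqrt{8\sqrt2}+\sqrt{5/2}\Big)^2\delta\le25\,\delta .$$
Lemma \ref{center} and \eqref{costs} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{W1}]
The map $a\mapsto\tau|a|$ is a norm on tuples, being half the trace norm of the matrix $\hat a$ from Lemma \ref{lip}. For a unit vector $u\in\R^n$ we have $(u\cdot a)^2\le|a|^2$, so $|\tau(a)|\le\tau|a|$. With $D=|A-m|$, this gives $|\tau(X)-m|\le\tau(D)$, and hence
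$$d\le\tau|A-\tau(X)|\le2\tau(D).$$
The function $r\arctan r$ is convex and is at least $\frac\pi4\min\{r^2,r\}$ for $r\ge0$. By Jensen's inequality and Theorem \ref{T},
$$\min\{d^2,d\}\le\frac{16}{\pi}\,\tau(D\arctan D)\le1100\,\dT(X).\qedhere$$
\end{proof}

\subsection{Sharpness}\label{sharp}
One variable suffices. If $X$ has density $p$, then by \cite{V},
$$\Phi^*(X)=\frac{4\pi^2}{3}\int p^3\,dx,\qquad \Sigma(X):=\chi^*(X)-\chi^*(S)=\iint\log|x-y|\,p(x)p(y)\,dx\,dy+\frac14 .$$
In this notation,
$$\dLS(X)=\frac12\big(\Phi^*(X)-1\big)+\Sigma(X),\qquad 2H(X)=\|X\|_2^2-1-2\Sigma(X).$$
Below, $S$ is any standard semicircular element in an algebra containing $X$, $m$ is any real number, and $D:=|X-S-m|$.

\medskip
\noindent\textit{The growth of the costs.}
Let $\sigma$ be the semicircle density. For $L\ge16$ and $0<\epsilon\le1/2$, let $X$ have density $(1-\epsilon)\sigma(x)+\epsilon\sigma(x-L)$. Then $\Phi^*(X)=(1-\epsilon)^3+\epsilon^3\le1$, and
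$$\Sigma(X)=2\epsilon(1-\epsilon)\big(\tfrac14+\lambda\big)\qquad\text{with }\log(L-4)\le\lambda\le\log(L+4).$$
Hence $\dLS(X)\le3\epsilon\log L$. The deficit $\dT$ is translation invariant, and $X_0:=X-\tau(X)$ satisfies $\|X_0\|_2\le1+L/2$. Since $\Sigma(X)\ge0$,
$$\dT(X)\le\|X_0\|_2^2-1-(\|X_0\|_2-1)^2\le L .$$

Suppose that $m\le L/2$, and let $\Pi$ be the spectral projection of $X$ for $[L-2,L+2]$. Then $\Pi(X-S-m)\Pi\ge(L/2-4)\Pi\ge(L/4)\Pi$. So $\Pi\wedge1_{[0,L/4)}(D)=0$, and therefore
\begin{equation}\label{tail}
\tau\big(1_{[L/4,\infty)}(D)\big)\ge\epsilon .
\end{equation}
If $m>L/2$, the spectral projection for $[-2,2]$ gives the same conclusion.

Let $\psi\ge0$ be nondecreasing, and take $\epsilon=1/2$. By \eqref{tail}, an inequality $\inf_{S,m}\tau\psi(D)\le C\dLS(X)$ forces $\psi(r)=O(\log r)$ as $r\to\infty$. The same inequality for $\dT$ forces $\psi(r)=O(r)$.

Now take $\epsilon=L^{-1/2}$ and let $L\to\infty$. Then $\dLS(X)\to0$, while by \eqref{tail} the $W_1$ distance from $X$ to the translated semicircular laws tends to infinity. Moreover, the law of $X$ converges weakly to the semicircle law, while $\tau(X)\to\infty$. So one cannot take $m=\tau(X)$ in Theorem \ref{LS}.

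\medskip
\noindent\textit{The power of the deficits.}
Let $X$ be centered semicircular with variance $a^2$, where $a>1$. Then
$$\dLS(X)=\tfrac12(a^{-2}-1)+\log a\le(a-1)^2,\qquad\dT(X)=2(a-1-\log a)\le(a-1)^2 .$$
The numbers $z:=\tau((i-X)^{-1})$ and $z':=\tau((i-S-m)^{-1})$ satisfy $a^2z+1/z=i$ and $z'+1/z'=i-m$. Hence
$$\operatorname{Im}(z+1/z)-\operatorname{Im}(z'+1/z')=-(a^2-1)\operatorname{Im}z .$$
As $a\to1$, we have $z\to-i(\sqrt5-1)/2$. It follows that $|z-z'|\ge c(a-1)$ for $a$ near $1$, with $c>0$ independent of $m$.

On the other hand, the difference of the two resolvents is
$$(i-X)^{-1}(X-S-m)(i-S-m)^{-1}.$$
It has norm at most $2$, and its generalized singular values are at most those of $D$. So $|z-z'|\le\tau\min\{2,D\}$. Both costs dominate a multiple of $\min\{2,r\}^2$. Therefore $\tau\log(1+D^2)$ and $\tau(D\arctan D)$ are at least $c'(a-1)^2$, for every choice of $S$ and $m$. Thus neither $\dLS$ in \eqref{LS1} nor $\dT$ in Theorem \ref{T} can be replaced by a higher power.

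\section{Bounding the entropy}\label{S4}

By \S\ref{sharp}, the log-Sobolev deficit alone does not control the relative entropy of a centered tuple. It does so once the operator norm is taken into account.

\begin{cor}\label{ent}
Let $X$ be a tuple with $\tau(X)=0$ and $\Phi^*(X)<\infty$, and put $\Lambda:=n+\|\sum_iX_i^2\|$. Then
$$\frac12W_2(X,S)^2\le H(X)\le\frac{181\,\Lambda}{\log(1+\Lambda)}\,\dLS(X).$$
\end{cor}

\begin{proof}
The first inequality is the free Talagrand inequality. For the second, let $A=X-S$ and $\delta=\dLS(X)$ be as in the proof of Theorem \ref{LS}. Viewing tuples as columns, we have $\||A|\|\le\||X|\|+2\sqrt n$, so $|\Delta A|^2\le20\Lambda$. Since $\tau(A)=0$, the concavity of the logarithm and \eqref{double} give
$$2\|A\|_2^2=\tau_2\big(|\Delta A|^2\big)\le\frac{20\Lambda}{\log(1+20\Lambda)}\,36\,\delta .$$
By Theorem \ref{F}(ii) and \eqref{mean},
$$2H(X)=\|A\|_2^2+\int_0^1\|A-v_t\|_2^2\,dt\le\|A\|_2^2+2\delta .$$
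The claim follows, since $\Lambda\ge\log(1+\Lambda)$.
\end{proof}

\begin{rem}
With $C_\Lambda:=181\Lambda/\log(1+\Lambda)$, Corollary \ref{ent} can be rewritten as
$$H(X)\le\frac12\Big(1-\frac1{1+C_\Lambda}\Big)I(X).$$
So for centered tuples the constant $\frac12$ in the free log-Sobolev inequality improves by an amount of order $\log(1+\Lambda)/\Lambda$. This order is optimal, already for $n=1$. Indeed, after centering, the first example of \S\ref{sharp} with $\epsilon=1/2$ has $H(X)$ and $\Lambda$ of order $L^2$ as $L\to\infty$, while $\dLS(X)\le\frac32\log L$.
\end{rem}

\end{document}
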